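\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\w}{\textnormal{w}}
\newcommand{\s}{\textnormal{s}}
\newcommand{\Kw}{K_\w}
\newcommand{\Ks}{K_\s}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\allowdisplaybreaks[4]

\begin{document}
\title{Optimal Uncoded and Linear Caching\\ in Erasure Broadcast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the packet-erasure broadcast network of Saeedi Bidokhti, Wigger and Timo, in which weak receivers have cache memories and strong receivers have none. We determine its capacity-memory tradeoff under uncoded caching for all numbers of receivers, erasure probabilities and cache sizes. The tradeoff is the value of a small linear program. It is achieved by a new joint cache-channel coding scheme, which improves on the original scheme and on that of Amiri and G\"und\"uz.

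We then bound what coded caches can add. With $D$ files and $K$ receivers, our scheme matches every linear code once its caches are enlarged by the factor $D/(D-K+1)$. It is thus asymptotically optimal among linear codes as the library grows. The same conclusion follows for the Maddah-Ali and Niesen scheme on the noise-free link, for any number of users. Twice this factor suffices against arbitrary codes.

Finally, for a single weak receiver we determine the tradeoff completely, with no restriction on the code.
\end{abstract}

\section{Introduction}

A server holds $D$ files of equal rate and serves $K$ receivers over a packet-erasure broadcast channel (BC). Of these receivers, $\Kw$ are weak and have caches of size $M$, which are filled before the demands are known. The other $\Ks$ are strong and have no caches. The \emph{capacity-memory tradeoff} $C(M)$ is the largest file rate at which all demands can be met reliably.

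This network was studied by Saeedi Bidokhti, Wigger and Timo \cite{SWT}. They combined the coded caching of Maddah-Ali and Niesen \cite{MN} with piggyback coding, which lets the strong receivers profit from the caches of the weak ones. Their lower and upper bounds meet for $\Kw=1$ and small caches, and in some further cases when $\Kw=\Ks=1$ and $D=2$. Amiri and G\"und\"uz \cite{AG} obtained the best lower bound that we know of by splitting the files into more parts. Saeedi Bidokhti, Wigger and Yener \cite{SWY} tightened the upper bound. To our knowledge the tradeoff has remained open even under uncoded caching, where the caches store bits of the files. (For the two-receiver Gaussian BC, the uncoded tradeoff is found in \cite{SV}.)

We introduce a concave, piecewise linear function $\Phi$, given by the linear program \eqref{eq:LP}. Let $C_{\rm unc}$ and $C_{\rm lin}$ be the tradeoffs under uncoded caching and under linear codes. We prove that
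\begin{equation}\label{eq:summary}
C_{\rm unc}(M)=\Phi\Big(\frac MD\Big),\qquad
\Phi\Big(\frac MD\Big)\le C_{\rm lin}(M)\le\Phi\Big(\frac{M}{D-K+1}\Big),\qquad
C(M)\le \Phi\Big(\frac{2M}{D-K+1}\Big).
\end{equation}
For $\Kw=2$ we remove the factor $2$, and for $\Kw=1$ we find $C(M)$ exactly.

In \cite{SWT,AG}, an XOR message is delivered to all its intended receivers during one period. Our scheme also mixes it into the periods of every \emph{subset} of these receivers. The matching converse rests on submodularity. A linear cache may mix files arbitrarily, so it no longer makes sense to count the receivers that store a given bit. We replace this count by the degree of a polynomial vector that passes through the kernels of all the caching matrices.

We do not determine $C(M)$ for unrestricted codes in general. It remains open for $\Kw=2$ and finite $D$, and for $\Kw\ge3$ also as $D\to\infty$. When $\Ks=0$, the question includes the open problem of coded caching over a noise-free link \cite{YMA2}.

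Sections~\ref{sec:def} and~\ref{sec:prev} give the model and the earlier results. Section~\ref{sec:results} states the new results, and Section~\ref{sec:scheme} describes the scheme. Sections~\ref{sec:unc}--\ref{sec:arb} prove the three upper bounds. The appendices treat the special cases.

\section{Problem Definition}\label{sec:def}

\subsection{Notation}
We write $[n]:=\{1,\dots,n\}$ and $u^+:=\max\{u,0\}$. For a sequence $v=(v_0,v_1,\dots)$ we put $v_{-1}:=0$ and
\begin{equation}
\Lambda_\ell(v):=\sum_{j=0}^{\ell}j\,(v_j-v_{j-1})=\ell v_\ell-\sum_{j=0}^{\ell-1}v_j .
\end{equation}

\subsection{Message and channel models}
The library consists of $D\ge K$ independent files $W_1,\dots,W_D$, each a string of $B:=\lfloor nR\rfloor$ uniform bits. The weak receivers are $1,\dots,\Kw$ and the strong receivers are $\Kw+1,\dots,K$. We assume $\Kw\geq1$ and allow $\Ks=0$.

Each channel input is a packet of $F$ bits. Independently over time, it is erased with probability $\delta_\w$ at a weak receiver and $\delta_\s$ at a strong receiver, where $0\le\delta_\s\le\delta_\w<1$. There is no feedback. We abbreviate
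\begin{equation}
a:=(1-\delta_\w)F,\qquad b:=(1-\delta_\s)F,\qquad \rho:=\frac{b-a}{a},\qquad D':=D-K+1 .
\end{equation}

\subsection{Caching and delivery phases}
Weak receiver $i$ stores a function $V_i$ of the library, of at most $nM$ bits. The demand vector $\dd\in[D]^K$ is then revealed to all terminals, and the transmitter sends $n$ packets $X^n=f_\dd(W_1,\dots,W_D)$. Receiver $k$ estimates $W_{d_k}$ from its channel outputs and, if it is weak, from its cache.

\subsection{Capacity-memory tradeoff}
A rate $R$ is \emph{achievable} if there is a sequence of codes, with $n\to\infty$, whose error probability tends to $0$ for every $\dd$.

\begin{definition}
$C(M)$ is the supremum of the achievable rates. $C_{\rm unc}(M)$ is the supremum over codes in which every $V_i$ is a fixed subset of the library bits, the encoders being arbitrary. $C_{\rm lin}(M)$ is the supremum over codes whose caching and encoding functions are linear over $\FF_2$. The decoders are always arbitrary.
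\end{definition}

Linear codes may code across files, and they include all codes that are linear over an extension of $\FF_2$.

\section{Previous Related Results}\label{sec:prev}

\subsection{Coded caching}\label{sec:MN}
We recall the construction of \cite{MN}, applied to several parts of each file at once. Let $x=(x_0,\dots,x_{\Kw})$ be nonnegative. Split each file $W_f$ into subfiles $W_{f,\set T}$, $\set T\subseteq[\Kw]$, of rates $x_{|\set T|}/\binom{\Kw}{|\set T|}$, and store $W_{f,\set T}$ at the receivers in $\set T$. The file rate and the cache size are
\begin{equation}\label{eq:RM}
R=\sum_t x_t,\qquad M=\frac{D}{\Kw}\sum_t t\,x_t .
\end{equation}
For nonempty $\set S\subseteq[\Kw]$ let
\begin{equation}\label{eq:xor}
W_{\textnormal{XOR},\set S}:=\bigoplus_{i\in\set S}W_{d_i,\set S\setminus\{i\}} .
\end{equation}
Weak receiver $i$ recovers $W_{d_i}$ from its cache and the XOR messages with $\set S\ni i$. The XOR messages with $|\set S|=j$ have total rate
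\begin{equation}\label{eq:y}
y_j:=\frac{\Kw-j+1}{j}\,x_{j-1},\quad j\in[\Kw],\qquad y_0:=0 .
\end{equation}
Throughout the paper, $y$ is derived from $x$ by \eqref{eq:y}.

Let $r$ be the function on $[0,1]$ that interpolates linearly between the values
\begin{equation}
r(t/\Kw)=\frac{\Kw-t}{t+1},\qquad t=0,\dots,\Kw .
\end{equation}
It is convex and decreasing. On a noise-free link, with caches that hold a fraction $p$ of the library, the scheme of \cite{MN} transmits the equivalent of $r(p)$ files. This load is optimal under uncoded caching \cite{WTP,YMA1}. Among all codes it is optimal within a factor of $2.00884$. As $D\to\infty$, it is optimal for at most five users, and on part of the range of $p$ for more users \cite{YMA2}. Converses specific to linear codes are known for three users and three files \cite{Tian,CX}.

\subsection{Piggyback coding and successive cache-channel coding}
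Piggyback coding is closely related to Tuncel's coding for BCs with side information \cite{Tuncel}.

\begin{proposition}[{\cite[Proposition~4]{SWT}}]\label{prop:piggy}
Consider two messages of rates $R'$ and $R''$, the second of which is known to a weak receiver. If $R'<a$ and $R'+R''<b$, then the weak receiver can decode the first message while the strong receivers decode both.
\end{proposition}

\begin{proposition}[{\cite[Corollary~1]{AG}}]\label{prop:AG}
Let $\Ks\ge1$ and $0\le t_1\le t_2\le\Kw$. Let $x_t$ be proportional to $\binom{\Kw}{t}(\rho/\Ks)^{t-t_1}$ for $t_1\le t\le t_2$ and zero otherwise, normalised so that $\Ks x_{t_1}/b+\sum_jy_j/a=1$. Then the pairs \eqref{eq:RM} and their upper convex hull are achievable.
\end{proposition}

The lower bound of \cite[Theorem~5]{SWT} consists of the choices $(t_1,t_2)=(t-1,t)$, $(0,0)$ and $(\Kw,\Kw)$.

\section{New Results}\label{sec:results}

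\subsection{General lower bound}
For $m\ge0$, let $\Phi(m)$ be the maximum of $\sum_tx_t$ over all nonnegative $x_0,\dots,x_{\Kw}$ and $\tau_0,\dots,\tau_{\Kw}$ that satisfy
\begin{subequations}\label{eq:LP}
\begin{align}
\sum_t t\,x_t&\le \Kw m,\qquad \sum_j\tau_j\le1,\label{eq:LPa}\\
\sum_{j\le\ell}j\,y_j&\le a\sum_{j\le\ell}j\,\tau_j, &&\ell=0,\dots,\Kw,\label{eq:LPw}\\
\sum_{j\le\ell}(\Ks x_j+y_j)&\le b\sum_{j\le\ell}\tau_j, &&\ell=0,\dots,\Kw.\label{eq:LPs}
\end{align}
\end{subequations}
In the scheme, $\tau_j$ is the fraction of time during which exactly $j$ weak receivers listen. The function $\Phi$ is concave and nondecreasing, and $\Phi(0)$ equals the capacity without caches,
\[
R_0:=\Big(\frac{\Kw}{a}+\frac{\Ks}{b}\Big)^{-1}.
\]

\begin{theorem}[Lower bound]\label{thm:ach}
Every rate below $\Phi(M/D)$ is achievable by linear codes with uncoded caching.
\end{theorem}
\begin{IEEEproof} See Section~\ref{sec:scheme}. \end{IEEEproof}

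Theorem~\ref{thm:ach} contains Proposition~\ref{prop:AG}. Indeed, the vectors $x$ of that proposition satisfy $\Ks x_j=\rho y_j$ for $t_1<j\le t_2$. They are therefore feasible with $\tau_{t_1}=\Ks x_{t_1}/b$ and $\tau_j=y_j/a$ for $j\ne t_1$. Corollary~\ref{cor:explicit} below gives a family of strict improvements.

\subsection{General upper bounds}

\begin{theorem}[Uncoded caching]\label{thm:unc}
For every $M\ge0$, $\;C_{\rm unc}(M)=\Phi(M/D)$.
\end{theorem}

\begin{theorem}[Linear codes]\label{thm:lin}
For every $M\ge0$, $\;C_{\rm lin}(M)\le\Phi(M/D')$.
\end{theorem}

\begin{theorem}[Arbitrary codes]\label{thm:arb}
For every $M\ge0$, $\;C(M)\le\Phi(2M/D')$. If $\Kw=2$, then $C(M)\le\Phi(M/D')$.
\end{theorem}

The proofs are in Sections~\ref{sec:unc}, \ref{sec:lin} and~\ref{sec:arb}. By concavity of $\Phi$, these theorems also bound the gain in rate that is due to caching:
\[
C_{\rm lin}(M)-R_0\le\frac{D}{D'}\big(\Phi(M/D)-R_0\big),\qquad
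C(M)-R_0\le\frac{2D}{D'}\big(\Phi(M/D)-R_0\big).
\]
In particular, if $M/D=m$ is fixed and $D\to\infty$, then $C_{\rm lin}(M)\to\Phi(m)$. For $\Kw=2$, also $C(M)\to\Phi(m)$.

\subsection{Special cases of large caches and of a noise-free link}
We have $\sum_jy_j=\sum_tx_t\,r(t/\Kw)$. So Jensen's inequality and \eqref{eq:LPs} for $\ell=\Kw$ show that every feasible point with $R=\sum_tx_t>0$ satisfies
\begin{equation}\label{eq:jensen}
R\,\big(\Ks+r(\min\{1,m/R\})\big)\le b .
\end{equation}
This bound does not involve $\delta_\w$. Nevertheless, it is attained once the caches are large enough.

\begin{corollary}\label{cor:explicit}
For $p\in[0,1)$ let
\begin{equation}\label{eq:Rp}
\omega(p):=\Big(\rho-\frac{\Ks\,p}{1-p}\Big)^{+},\qquad R(p):=\frac{b}{\Ks+(1+\omega(p))\,r(p)} .
\end{equation}
Then $\Phi(pR(p))\ge R(p)$, with equality if $\Ks p\ge\rho(1-p)$. If in addition $\rho>0$ and $\Kw p$ is an integer, then $R(p)$ strictly exceeds the bound of Proposition~\ref{prop:AG} at $M=DpR(p)$.
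\end{corollary}
\begin{IEEEproof} See Appendix~\ref{app:explicit}. \end{IEEEproof}

For example, take $\Kw=2$, $\Ks=1$, $b=2a$ and $M/D=b/3$. The lower bound of \cite{SWT} is $3b/5$ and that of \cite{AG} is $11b/18$, whereas $C_{\rm unc}(M)=2b/3$.

Now take $\Ks=0$ and $\delta_\w=\delta_\s=0$. Measured in files, the load is $F/R$ and the cache size is $M/R$. Theorem~\ref{thm:lin} and \eqref{eq:jensen} give the following.

\begin{corollary}\label{cor:MN}
On a noise-free link with $K$ users, $D\ge K$ files, and caches that hold a fraction $p$ of the library, the worst-case load achievable with linear codes is at least
\[
r\Big(\min\Big\{1,\frac{pD}{D-K+1}\Big\}\Big).
\]
Hence, for every $K$ and $p$, the scheme of \cite{MN} is asymptotically optimal among linear codes as $D\to\infty$.
\end{corollary}

\subsection{Special case of $\Kw=1$}

\begin{theorem}\label{thm:one}
If $\Kw=1$ and $\Ks\ge1$, then for every $M\ge0$
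\begin{equation}\label{eq:one}
C(M)=\min\Bigg\{R_0+\frac MD,\;\;
\frac{M+(D-\Ks)\,b}{(\Ks+1)(D-\Ks)+\frac{\Ks\rho}{\Ks+\rho}},\;\;\frac b{\Ks}\Bigg\}.
\end{equation}
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:one}. \end{IEEEproof}

The first segment of \eqref{eq:one} is due to \cite{SWT}. For $\Ks=1$ and $D=2$, the theorem shows that the lower bound of \cite[Theorem~8]{SWT} is tight. The scheme for the second segment is linear and caches parities across files. When $\rho=0$, \eqref{eq:one} equals $\Phi(M/D')$, so the denominator $D'$ in Theorem~\ref{thm:lin} cannot be increased in general.

\section{A Joint Cache-Channel Scheme}\label{sec:scheme}

\subsection{Preparations and caching phase}
Fix $\epsilon\in(0,1)$ and a point $(x,\tau)$ that satisfies \eqref{eq:LP} with $m=M/D$. Fill the caches as in Section~\ref{sec:MN}, with $(1-\epsilon)x$ in place of $x$ and all lengths rounded down. The memory constraint holds by \eqref{eq:RM} and \eqref{eq:LPa}.

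\subsection{Delivery phase}
For each $\set S\subseteq[\Kw]$, the transmitter forms the \emph{bundle}
\[
Z_{\set S}:=\big(W_{\textnormal{XOR},\set S},\;W_{d_{\Kw+1},\set S},\dots,W_{d_K,\set S}\big),
\]
where the XOR message is absent if $\set S=\emptyset$. The weak receivers in $\set S$ have cached all of $Z_{\set S}$ except the XOR message.

There is one subphase for each $\set T\subseteq[\Kw]$, of $\lfloor n\tau_{|\set T|}/\binom{\Kw}{|\set T|}\rfloor$ packets. In subphase $\set T$, the transmitter concatenates \emph{all} bundles $Z_{\set S}$ with $\set S\supseteq\set T$, multiplies the result by a binary matrix $\mathsf G_{\set T}$, and sends the product. The entries of all these matrices are drawn independently and uniformly.

Each strong receiver solves for all bundles, using all subphases. Weak receiver $i$ uses only the subphases $\set T\ni i$. These involve only bundles with $\set S\ni i$, so its only unknowns are the XOR messages that it needs.

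\subsection{Analysis}
With probability tending to $1$, every receiver obtains its expected number of packets in every subphase, up to $n^{2/3}$. Fix such an erasure pattern, and fix the library and the demands.

Consider a wrong candidate for the unknowns of one receiver. Let $\set A$ be the family of sets $\set S$ at which it is wrong, and let $\set A^\downarrow$ be the family of all subsets of members of $\set A$. In each subphase $\set T\in\set A^\downarrow$, the true codeword and the candidate's codeword differ by a uniform string. These strings are independent.

\subsubsection{Strong receivers}
Let $\alpha_j$ be the fraction of the $j$-subsets of $[\Kw]$ that lie in $\set A^\downarrow$. Deleting a random element of a uniform $j$-set gives a uniform $(j-1)$-set, so $\alpha_j$ is nonincreasing in $j$. Put $\alpha_{\Kw+1}:=0$, multiply \eqref{eq:LPs} by $\alpha_\ell-\alpha_{\ell+1}$, and sum over $\ell$. This gives
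\[
\lambda:=\sum_j\alpha_j(\Ks x_j+y_j)\le b\sum_j\alpha_j\tau_j .
\]
At most $2^{(1-\epsilon)n\lambda}$ candidates have the error family $\set A$. The receiver observes at least $n\lambda-o(n)$ bits in the subphases of $\set A^\downarrow$. Hence one of these candidates agrees with its observations with probability at most $2^{-\epsilon n\lambda+o(n)}$.

\subsubsection{Weak receivers}
For receiver $i$, every member of $\set A$ contains $i$. Let $\alpha_j$, $j\geq1$, now be the fraction of the $j$-sets containing $i$ that lie in $\set A^\downarrow$. It is again nonincreasing, as we see by deleting a random element other than $i$. A fraction $j/\Kw$ of all $j$-sets contain $i$, and \eqref{eq:LPw} gives
\[
\lambda:=\sum_{j\ge1}\alpha_j\frac{j}{\Kw}\,y_j\le a\sum_{j\ge1}\alpha_j\frac j{\Kw}\,\tau_j .
\]
The same count yields the bound $2^{-\epsilon n\lambda+o(n)}$.

\subsubsection{Overall scheme}
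In both cases $\lambda>0$, since a wrong candidate is wrong in a message of positive rate. The numbers of families, receivers and demand vectors do not depend on $n$. So the error probability, summed over $\dd$ and averaged over the matrices, tends to $0$. Fixing good matrices and letting $\epsilon\to0$ proves Theorem~\ref{thm:ach}.

\section{Upper Bound under Uncoded Caching}\label{sec:unc}

\subsection{Preparations}\label{sec:prep}
This subsection is used in all the converse proofs. Fix a sequence of codes of rate $R>0$ with vanishing error probability. Let $\dd$ be uniform over the demand vectors with distinct entries. Entropies and ranks are computed for fixed $\dd$ and averaged afterwards.

The error probability of each receiver depends only on its own channel. We may therefore assume that all weak receivers obtain the packets in one random set $\set I_\w\subseteq[n]$, that all strong receivers obtain those in one set $\set I_\s$, and that $\set I_\w\subseteq\set I_\s$. Write $Y_\w:=(\set I_\w,X_{\set I_\w})$ and $Y_\s:=(\set I_\s,X_{\set I_\s})$. Since $Y_\w$ is a degraded version of $Y_\s$, a weak receiver could also decode from $Y_\s$ and its cache.

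The first lemma is a standard property of erasures.

\begin{lemma}\label{lem:erasure}
If $\varphi$ is a submodular function on the subsets of $[n]$ with $\varphi(\emptyset)=0$, then $\E\varphi(\set I_\w)/a\ge\E\varphi(\set I_\s)/b$.
\end{lemma}
\begin{IEEEproof}
Since the erasures are independent over time,
\[
\E\varphi(\set I_\w)=(1-\delta_\w)\sum_{\nu=1}^n\E\Big[\varphi\big((\set I_\w\cap[\nu-1])\cup\{\nu\}\big)-\varphi\big(\set I_\w\cap[\nu-1]\big)\Big].
\]
The same identity holds for $\set I_\s$ and $\delta_\s$, and there the increments are no larger.
\end{IEEEproof}

For a function $U$ of the library, define
\[
H_\w(U):=\tfrac1nH(Y_\w|U,\set I_\w),\qquad H_\s(U):=\tfrac1nH(Y_\s|U,\set I_\s).
\]
Then $H_\w(U)-H_\w(U,U')=\frac1nI(U';Y_\w|U)$, and likewise for $H_\s$. Lemma~\ref{lem:erasure} with $\varphi(\set I)=H(X_{\set I}|U)$ gives
\begin{equation}\label{eq:ws}
1\ge H_\w(U)/a\ge H_\s(U)/b\ge0 .
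\end{equation}

Theorems~\ref{thm:unc} and~\ref{thm:lin} are both proved through the next lemma.

\begin{lemma}\label{lem:reduce}
Suppose that for each code in the sequence there are nonnegative numbers $x_\ell,h_\ell,g_\ell$, $0\le\ell\le\Kw$, with
\[
\sum_tx_t=R-o(1),\qquad \sum_tt\,x_t\le\Kw m,\qquad h_0\le\dots\le h_{\Kw}\le a,
\]
such that for every $\ell$
\begin{subequations}
\begin{align}
\min\{\Lambda_\ell(h),\Lambda_\ell(g)\}&\ge\sum_{t<\ell}(\Kw-t)\,x_t-o(1),\label{eq:redw}\\
\frac ba\,h_\ell&\ge \Ks\sum_{t\le\ell}x_t+g_\ell-o(1).\label{eq:reds}
\end{align}
\end{subequations}
Then $R\le\Phi(m)$.
\end{lemma}
\begin{IEEEproof}
All the numbers are bounded, so we pass to a convergent subsequence and drop the terms $o(1)$. The sum in \eqref{eq:redw} equals $\sum_{j\le\ell}jy_j$. Hence $\tau_j:=(h_j-h_{j-1})/a$ satisfies \eqref{eq:LPa} and \eqref{eq:LPw}.

Put $e_\ell:=g_\ell-\sum_{j\le\ell}y_j$. Then $e_0\ge0$, and \eqref{eq:redw} gives $\Lambda_\ell(e)\ge0$, that is, $\ell e_\ell\ge\sum_{j<\ell}e_j$. By induction every $e_\ell$ is nonnegative. Thus \eqref{eq:reds} implies \eqref{eq:LPs}.
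\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:unc}}
Achievability is Theorem~\ref{thm:ach}. For the converse, let $nDx_t$ be the number of library bits that are cached at exactly $t$ receivers, as in \cite{WTP,YMA1}. Then $\sum_tx_t=B/n$ and $\sum_ttx_t\le\Kw M/D$.

We identify a set of library bits with the tuple of their values. On such sets, $nH_\w(U)=H(Y_\w,U|\set I_\w)-|U|$ is submodular, and so is $H_\s$. We use the uncrossing inequality for a submodular function $\varphi$ (see \cite{Lovasz}):
\begin{equation}\label{eq:uncross}
\sum_{i=1}^{\Kw}\varphi(E_i)\ge\sum_{c=1}^{\Kw}\varphi\big(\{\text{elements in at least $c$ of }E_1,\dots,E_{\Kw}\}\big).
\end{equation}
To verify it, replace two incomparable sets by their union and intersection until the sets form a chain. Each step preserves the multiplicity of every element and does not increase the left side. The process ends because $\sum_i|E_i|^2$ increases.

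Let $A_i$ be the set of bits that belong to $V_i$ or to $W_{d_i}$. Let $U_\ell$ be the set of bits that lie in more than $\ell$ of $A_1,\dots,A_{\Kw}$. Let $W_\s$ consist of the files demanded by the strong receivers. Define
\[
h_\ell:=\E H_\w(U_\ell),\qquad g_\ell:=\E H_\s(U_\ell\cup W_\s).
\]
The sets $U_\ell$ shrink as $\ell$ grows, so $h_0\le\dots\le h_{\Kw}\le a$.

Apply \eqref{eq:uncross} to $E_i=U_\ell\cup A_i$. The bits in at least $c$ of these sets form $U_{c-1}$ if $c\le\ell$, and $U_\ell$ if $c>\ell$. Therefore
\begin{align}
\ell H_\w(U_\ell)-\sum_{j<\ell}H_\w(U_j)
&\ge\sum_{i}\big[H_\w(U_\ell)-H_\w(U_\ell\cup A_i)\big]\nonumber\\
&\ge\frac1n\sum_iI(W_{d_i};Y_\w|U_\ell,V_i)
\ \ge\ \frac1n\sum_iH(W_{d_i}|U_\ell,V_i)-o(1),\label{eq:shearer}
\end{align}
where the last step is Fano's inequality.

The demands are distinct, so $H(W_{d_i}|U_\ell,V_i)$ counts the bits of $W_{d_i}$ that are not cached at $i$ and are cached at fewer than $\ell$ receivers. Each $d_i$ is uniform on $[D]$. The right side of \eqref{eq:shearer} thus has mean $\sum_{t<\ell}(\Kw-t)x_t-o(1)$, which proves \eqref{eq:redw} for $h$. The same argument applies to the submodular function $U\mapsto H_\s(U\cup W_\s)$, because $W_\s$ contains no bit of $W_{d_i}$. This proves \eqref{eq:redw} for $g$.

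Finally, \eqref{eq:ws} and Fano's inequality for the strong receivers give
\[
\frac baH_\w(U_\ell)\ge H_\s(U_\ell)\ge\frac1nH(W_\s|U_\ell)+H_\s(U_\ell\cup W_\s)-o(1).
\]
Here $H(W_\s|U_\ell)$ counts the bits of $W_\s$ that are cached at no more than $\ell$ receivers. Averaging yields \eqref{eq:reds}, and Lemma~\ref{lem:reduce} gives $R\le\Phi(M/D)$.

\section{Upper Bound for Linear Codes}\label{sec:lin}

\subsection{Polynomial vectors}
Let $\FF$ be a finite extension of $\FF_2$ that contains distinct elements $z_1,\dots,z_{\Kw}$. For an $\FF$-linear space $\set P$ of vectors with entries in $\FF[z]$, we write
\begin{itemize}
\item $\rk\set P$ for the dimension of its span over the field of rational functions $\FF(z)$;
\item $\set P_\ell$ for the subspace of vectors of degree at most $\ell$;
\item $\set P(z_i)$ for the space of values at $z_i$.
\end{itemize}
The symbol $\dim$ always refers to $\FF$. Evaluation cannot increase the rank of a matrix, so $\dim\set P(z_i)\le\rk\set P$.

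The next lemma is the usual degree count for polynomial matrices, as in the theory of minimal bases \cite{Forney}.

\begin{lemma}\label{lem:poly}
Let $\mathsf Y$ be a matrix over $\FF$ and let $v_j:=\rk(\mathsf Y\set P_j)$. Then
\[
\sum_{i=1}^{\Kw}\big(v_\ell-\dim\mathsf Y\set P_\ell(z_i)\big)\le\Lambda_\ell(v).
\]
\end{lemma}
\begin{IEEEproof}
Choose $v_\ell$ columns that are independent over $\FF(z)$, taking $v_j-v_{j-1}$ of them from $\mathsf Y\set P_j$ for $j=0,\dots,\ell$ in turn. Keep $v_\ell$ rows so that the resulting square matrix $\mathsf Q(z)$ is nonsingular. Its determinant has degree at most $\Lambda_\ell(v)$.

Let $c_i$ be the $i$-th summand in the lemma. The matrix $\mathsf Q(z_i)$ has corank at least $c_i$. After invertible column operations over $\FF$, at least $c_i$ columns of $\mathsf Q$ vanish at $z_i$. So $(z-z_i)^{c_i}$ divides $\det\mathsf Q$ for each $i$, and the $z_i$ are distinct.
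\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:lin}}
View the library as a binary vector of length $DB$. Let $\mathsf V_i$ be the matrix of cache $i$, and let $\mathsf P_f$ be the projection onto file $f$. Let $\mathsf Y_\w$ and $\mathsf Y_\s$ be the matrices that produce the packets in $\set I_\w$ and $\set I_\s$. We let all of them act on $\Omega:=\FF^{DB}$.

With probability $1-o(1)$ over the erasures,
\begin{equation}\label{eq:good}
\ker\mathsf V_i\cap\ker\mathsf Y_\w\subseteq\ker\mathsf P_{d_i}\quad(i\le\Kw),\qquad
\ker\mathsf Y_\s\subseteq\ker\mathsf P_{d_k}\quad(k>\Kw).
\end{equation}
Indeed, each inclusion is an equality of ranks of binary matrices, so it holds over $\FF$ exactly when it holds over $\FF_2$. If it fails over $\FF_2$, then adding some fixed vector to the library changes the demanded file but not the observations. The receiver then errs with conditional probability at least $1/2$.

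The first inclusion also holds for $\mathsf Y_\s$, since $\set I_\w\subseteq\set I_\s$. All ranks below are $O(n)$, so erasure patterns that violate \eqref{eq:good} contribute $o(n)$ to their means.

\subsubsection{The numbers $x_t$}
For a set $\set J$ of $D'$ files, let
\[
\set M^{\set J}:=\big\{q\in\Omega[z]\colon\ \mathsf V_i\,q(z_i)=0\text{ for all }i\le\Kw,\ \ \mathsf P_f\,q=0\text{ for all }f\notin\set J\big\},
\]
and let $v^{\set J}_t:=\rk\set M_t^{\set J}$. With $\set J$ uniform, define
\[
x_t:=\frac{1}{nD'}\,\E\big[v_t^{\set J}-v_{t-1}^{\set J}\big]\geq0.
\]
This extends the count used in Section~\ref{sec:unc}. Under uncoded caching, a bit stored at the receivers in $\set T$ contributes its unit vector times $\prod_{i\in\set T}(z-z_i)$, which has degree $|\set T|$.

Any constant vector supported on the files in $\set J$, multiplied by $\prod_{i\le\Kw}(z-z_i)$, lies in $\set M_{\Kw}^{\set J}$. Hence $v^{\set J}_{\Kw}=D'B$ and $\sum_tx_t=B/n$.

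Vectors with independent leading coefficients are independent over $\FF(z)$, so $\dim\set M^{\set J}_t-\dim\set M^{\set J}_{t-1}\le v^{\set J}_t$. Each cache imposes at most $nM$ linear conditions on $q$. Thus
\[
\sum_{t=0}^{\Kw}v_t^{\set J}\ge\dim\set M^{\set J}_{\Kw}\ge(\Kw+1)D'B-\Kw nM .
\]
This says that $\Lambda_{\Kw}(v^{\set J})\le\Kw nM$. Therefore $\sum_ttx_t\le\Kw M/D'$.

\subsubsection{Averaging over one demand}
For each receiver $k$, let $\set J_k$ be the set of files demanded by none of the \emph{other} receivers. It is a uniform set of $D'$ files, and given $\set J_k$, the demand $d_k$ is uniform on $\set J_k$. Over either field, the dimension of a space is at most the sum of the dimensions of its projections onto the files. Hence
\begin{equation}\label{eq:avgs}
\E\rk\big(\mathsf P_{d_k}\set M_\ell^{\set J_k}\big)\ge\frac{\E v_\ell^{\set J}}{D'}=n\sum_{t\le\ell}x_t .
\end{equation}
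The same averaging, followed by Lemma~\ref{lem:poly} for the identity matrix, gives for $\ell\ge1$
\begin{align}
\sum_{i\le\Kw}\E\dim\mathsf P_{d_i}\set M_{\ell-1}^{\set J_i}(z_i)
&\ge\frac1{D'}\,\E\sum_{i\le\Kw}\dim\set M^{\set J}_{\ell-1}(z_i)\nonumber\\
&\ge\frac1{D'}\,\E\big[\Kw v^{\set J}_{\ell-1}-\Lambda_{\ell-1}(v^{\set J})\big]
=n\sum_{t<\ell}(\Kw-t)\,x_t .\label{eq:avgw}
\end{align}

\subsubsection{Weak receivers}
Define
\begin{align*}
\set N&:=\big\{q\in\Omega[z]\colon\ \mathsf V_i\,q(z_i)=0\text{ and }\mathsf P_{d_i}q(z_i)=0\text{ for all }i\le\Kw\big\},\\
\set N'&:=\big\{q\in\set N\colon\ \mathsf P_{d_k}q=0\text{ for all }k>\Kw\big\},
\end{align*}
and
\[
h_\ell:=\tfrac1n\E\rk(\mathsf Y_\w\set N_\ell),\qquad g_\ell:=\tfrac1n\E\rk(\mathsf Y_\s\set N'_\ell).
\]
The matrix $\mathsf Y_\w$ has $na$ rows on average, so $h_0\le\dots\le h_{\Kw}\le a$.

Let $(\mathsf Y,\set P)$ be either $(\mathsf Y_\w,\set N)$ or $(\mathsf Y_\s,\set N')$. Assume \eqref{eq:good}, and fix $\ell\ge1$ and $i\le\Kw$. The vectors in $\set M^{\set J_i}$ vanish on every demanded file other than $d_i$. Therefore
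\[
(z-z_i)\,\set M^{\set J_i}_{\ell-1}\subseteq\set P_\ell ,
\]
and so $\set P_\ell+\set M_{\ell-1}^{\set J_i}$ has the same span over $\FF(z)$ as $\set P_\ell$. Put $L:=\set P_\ell(z_i)$ and $L':=\set M^{\set J_i}_{\ell-1}(z_i)$. Evaluation at $z_i$ gives
\[
\rk(\mathsf Y\set P_\ell)\ge\dim\mathsf Y(L+L').
\]
Both $L$ and $L'$ lie in $\ker\mathsf V_i$. By \eqref{eq:good}, the map $\mathsf Yu\mapsto\mathsf P_{d_i}u$, $u\in L+L'$, is well defined on $\mathsf Y(L+L')$. It vanishes on $\mathsf YL$, and its image is $\mathsf P_{d_i}L'$. Consequently
\[
\rk(\mathsf Y\set P_\ell)-\dim\mathsf Y\set P_\ell(z_i)\ge\dim\mathsf P_{d_i}\set M^{\set J_i}_{\ell-1}(z_i).
\]
Sum over $i$, bound the left side by Lemma~\ref{lem:poly}, and average using \eqref{eq:avgw}. This proves \eqref{eq:redw} for both $h$ and $g$. The case $\ell=0$ is trivial.

\subsubsection{Strong receivers}
Let $\mathsf P_\s$ be the projection onto the files demanded by the strong receivers. Under \eqref{eq:good} it factors through $\mathsf Y_\s$, and it vanishes on $\set N'$. The rank-nullity theorem over $\FF(z)$ gives
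\[
\rk(\mathsf Y_\s\set N_\ell)\ge\rk(\mathsf P_\s\set N_\ell)+\rk(\mathsf Y_\s\set N'_\ell).
\]
For $k>\Kw$ we have $\set M^{\set J_k}_\ell\subseteq\set N_\ell$, and $\mathsf P_\s\set M_\ell^{\set J_k}$ is supported on the single file $d_k$. Hence
\[
\rk(\mathsf P_\s\set N_\ell)\ge\sum_{k>\Kw}\rk\big(\mathsf P_{d_k}\set M_\ell^{\set J_k}\big).
\]
The space $\set N_\ell$ does not depend on the erasures, and the rank of its image is a submodular function of the set of received packets. So Lemma~\ref{lem:erasure} gives $\frac ban h_\ell\ge\E\rk(\mathsf Y_\s\set N_\ell)$. Together with \eqref{eq:avgs}, these inequalities prove \eqref{eq:reds}. Lemma~\ref{lem:reduce} now gives $R\le\Phi(M/D')$.

\section{Upper Bound for Arbitrary Codes}\label{sec:arb}

We keep the setting of Section~\ref{sec:prep}. The following lemma is the successive-decoding converse of \cite{SWY} for erasure channels, with some weak receivers given the strong output. Its noise-free counterparts appear in \cite{YMA2,WSW}.

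\begin{lemma}\label{lem:chain}
Let $0\le k\le\Kw$. List first the weak receivers $1,\dots,k$, then the strong receivers, and then the weak receivers $k+1,\dots,\Kw$. Let $W^{(c)}$ be the file demanded by the $c$-th receiver in the list. Let $Q_c$ consist of $W^{(1)},\dots,W^{(c-1)}$ and the caches of the first $c$ receivers. Then
\[
\frac1a\sum_{c\le k}H(W^{(c)}|Q_c)+\frac1b\sum_{c>k}H(W^{(c)}|Q_c)\le n+o(n).
\]
\end{lemma}
\begin{IEEEproof}
Let $T_c:=(Q_c,W^{(c)})$, and let $T_0$ be constant. Since $Q_c$ contains $T_{c-1}$, Fano's inequality gives for $c\le k$
\[
H_\w(T_{c-1})-H_\w(T_c)\ge\tfrac1nI(W^{(c)};Y_\w|Q_c)\ge\tfrac1nH(W^{(c)}|Q_c)-o(1).
\]
For $c>k$ the same holds with $H_\s$ and $Y_\s$. Sum over the two ranges, and use $H_\w(T_0)\le a$ and $H_\w(T_k)/a\ge H_\s(T_k)/b$ from \eqref{eq:ws}.
\end{IEEEproof}

Let $m:=M/D'$ and $u_j:=(R-jm)^+$. Suppose that $Q_c$ contains $j$ caches. Given the earlier demands, $W^{(c)}$ is chosen uniformly among $D-c+1\ge D'$ files, whose joint entropy given $Q_c$ is at least $(D-c+1)B-jnM$. So $\E H(W^{(c)}|Q_c)\ge nu_j-o(n)$, and Lemma~\ref{lem:chain} gives
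\begin{equation}\label{eq:chain}
\Ks u_k+\rho\sum_{j=1}^ku_j+\sum_{j=1}^{\Kw}u_j\le b,\qquad k=0,\dots,\Kw .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:arb} for general $\Kw$}
Put
\[
\gamma:=m/R,\qquad \kappa:=\min\{1,\Kw\gamma\},\qquad \sigma:=\sum_{j=1}^{\Kw}(1-j\gamma)^+,\qquad p:=2\gamma.
\]
The cases $k=0$ and $k=\Kw$ of \eqref{eq:chain} together read
\begin{equation}\label{eq:two}
R\big(\Ks+\sigma+(\rho\sigma-\Ks\kappa)^+\big)\le b .
\end{equation}
If $p\ge1$, then $x_{\Kw}=R$ and $\tau_{\Kw}=1$, with all other variables zero, is feasible for $\Phi(2m)$. So let $p<1$. We claim that
\begin{equation}\label{eq:claim}
r(p)\le\sigma\qquad\text{and}\qquad \kappa\le\frac{\sigma p}{1-p}.
\end{equation}

If $\Kw\gamma\ge1$, then
\[
\sigma\ge\int_1^\infty(1-\xi\gamma)^+d\xi=\frac{(1-\gamma)^2}{2\gamma}\ge\frac{1-p}{p},
\qquad
r(p)\le\frac{\Kw(1-p)}{\lfloor\Kw p\rfloor+1}\le\frac{1-p}p .
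\]
If $\Kw\gamma<1$, then $\sigma=\Kw\big(1-(\Kw+1)\gamma/2\big)=r(\gamma)\ge r(p)$, and $\sigma\ge\Kw(1-p)/2$. In both cases \eqref{eq:claim} follows.

By \eqref{eq:claim}, $\omega(p)r(p)\le\omega(p)\sigma\le(\rho\sigma-\Ks\kappa)^+$. Thus \eqref{eq:two} implies $R\le R(p)$. Scale the feasible point of Corollary~\ref{cor:explicit} by $R/R(p)$. This gives $R\le\Phi(pR)=\Phi(2m)$.

\subsection{Proof of Theorem~\ref{thm:arb} for $\Kw=2$}
Choose $x:=(u_2,\;2(u_1-u_2),\;R-2u_1+u_2)$. It is nonnegative because $u_j$ is convex and nonincreasing in $j$. It has sum $R$, and $x_1+2x_2=2(R-u_1)\le2m$. Also $y_1=2u_2$ and $y_2=u_1-u_2$. Set
\[
\tau_0:=\frac{\Ks x_0}{b},\qquad \tau_1:=\max\Big\{\frac{y_1}{a},\frac{\Ks x_1+y_1}{b}\Big\},\qquad\tau_2:=1-\tau_0-\tau_1 .
\]
For the two possible values of $\tau_1$, the cases $k=2$ and $k=0$ of \eqref{eq:chain} give $\tau_2\ge0$. The constraints with $\ell\le1$ hold by construction. Constraint \eqref{eq:LPs} for $\ell=2$ is the case $k=0$. Constraint \eqref{eq:LPw} for $\ell=2$ reads $\tau_0+\tau_1/2+u_1/a\le1$, which for the two values of $\tau_1$ is the case $k=2$ or $k=1$. Hence $R\le\Phi(m)$.

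\appendices

\section{Proof of Corollary~\ref{cor:explicit}}\label{app:explicit}
Write $R:=R(p)$, $\omega:=\omega(p)$ and $t:=\lfloor\Kw p\rfloor$. Let $x$ be supported on $\{t,t+1\}$, with $\sum_jx_j=R$ and $\sum_jjx_j=\Kw pR$. Then $\sum_jy_j=Rr(p)$ and $\sum_jjy_j=\Kw(1-p)R$. Choose
\[
\tau_j:=\frac{\Ks x_j+(1+\omega)y_j}{b}.
\]
These numbers sum to $1$ and satisfy \eqref{eq:LPs}. For $\ell\le t$, the left side of \eqref{eq:LPw} vanishes. For $\ell>t$, we use $0\le\rho-\omega\le\Ks p/(1-p)$ to get
\[
\Ks\sum_{j\le\ell}jx_j=\Ks\Kw pR\ge(\rho-\omega)\Kw(1-p)R\ge(\rho-\omega)\sum_{j\le\ell}jy_j .
\]
Since $b=(1+\rho)a$, this is \eqref{eq:LPw}. Thus $\Phi(pR)\ge R$.

If $\Ks p\ge\rho(1-p)$, then $\omega=0$ and $R(\Ks+r(p))=b$. Any larger rate at $m=pR$ would violate \eqref{eq:jensen}.

Suppose in addition that $\rho>0$ and $\Kw p=t$. The sequence $(\Kw-j)/(j+1)$ is strictly convex and decreasing. So a feasible point that attains $R$ must have $x$ supported on $\{t\}$ alone. Every convex combination of the points of Proposition~\ref{prop:AG} is feasible, and the only one with this support is the point $t_1=t_2=t$. Its rate is $b/(\Ks+(1+\rho)r(p))<R$.

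\section{Proof of Theorem~\ref{thm:one}}\label{app:one}
Here $R_0=b/(\Ks+\rho+1)$.

\subsection{Converse}
For a uniform permutation $\pi$ of $[D]$, let
\[
\beta_c:=\tfrac1n\E H\big(W_{\pi(c)}\,\big|\,V_1,W_{\pi(1)},\dots,W_{\pi(c-1)}\big),\qquad c\in[D],
\]
and pass to the limit along a subsequence. By symmetry, and because conditioning reduces entropy, $\beta_1\ge\dots\ge\beta_D\ge0$. The chain rule gives $\sum_c\beta_c\ge DR-M$.

Put $S:=\beta_1+\dots+\beta_{\Ks}$ and $\beta:=\beta_{\Ks+1}$, so that $\beta_1\ge S/\Ks\ge\beta$. Lemma~\ref{lem:chain} with $k=0$ and $k=1$ gives
\[
\Ks R+\beta\le b,\qquad \frac{\Ks+\rho}{\Ks}\,S+\beta\le\rho\beta_1+S+\beta\le b .
\]
It follows that $0\le\beta\le\min\{R_0,\,b-\Ks R\}$, and that
\[
DR-M\le S+(D-\Ks)\beta\le\frac{\Ks(b-\beta)}{\Ks+\rho}+(D-\Ks)\beta .
\]
The right side is nondecreasing in $\beta$, because $D-\Ks\ge1$. Replacing $\beta$ by $R_0$ gives the first bound in \eqref{eq:one}, and replacing it by $b-\Ks R$ gives the second. The third follows from $\beta\ge0$.

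\subsection{Achievability}
Let $\theta:=b/(\Ks+\rho)$. The right side of \eqref{eq:one} is the polygon through the pairs $(R,M)$ given by
\[
(R_0,\,0),\qquad\Big(R_0+\frac{\rho R_0}{\Ks},\ \frac{D\rho R_0}{\Ks}\Big),\qquad\Big(\frac b{\Ks},\ \frac{Db}{\Ks}-\Ks\theta\Big),
\]
and it is constant beyond the last pair. The first two pairs are the cases $(t_1,t_2)=(0,0)$ and $(0,1)$ of Proposition~\ref{prop:AG}. By time-sharing, it remains to achieve the third. We use a cache of parities across files. Such caches appear in \cite{SWT} for $D=2$, and in \cite{IZY} for the noise-free link with unequal cache sizes. All rates below are to be multiplied by $1-\epsilon$.

\emph{Caching phase:} Split $W_f$ into a part $W_f'$ of rate $\theta$ and a part $W_f''$ of rate $\rho\theta/\Ks$. The total rate is $b/\Ks$. View $W_f'$ as a vector over a field of characteristic $2$ with at least $D$ elements. The weak receiver stores every $W_f''$. It also stores the $D-\Ks$ linear combinations of $W_1',\dots,W_D'$ given by a $(D-\Ks)\times D$ Vandermonde matrix with distinct nodes. The memory used is $Db/\Ks-\Ks\theta$.

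\emph{Delivery phase:} Choose a set $\set J$ of $\Ks$ files that contains all demands of the strong receivers. The columns of the Vandermonde matrix outside $\set J$ form an invertible matrix. So $W'_{d_1}$ is a function of the cache and of a single linear combination of $(W_f')_{f\in\set J}$. Choose an invertible linear transformation $(G_1,\dots,G_{\Ks})$ of $(W'_f)_{f\in\set J}$ such that this combination is a multiple of $G_1$.

During a fraction $\theta/a$ of the time, send $G_1$ with $(W''_f)_{f\in\set J}$ piggybacked on it. The total rate is $\theta+\rho\theta=b\,\theta/a$, so Proposition~\ref{prop:piggy} applies. During a fraction $(\Ks-1)\theta/b$ of the time, send $G_2,\dots,G_{\Ks}$ to the strong receivers. Random linear codes suffice for both periods, as in Section~\ref{sec:scheme}. The two fractions sum to $(\Ks+\rho)\theta/b=1$.

The weak receiver recovers $W_{d_1}$ from $G_1$ and its cache. The strong receivers recover all files in $\set J$.

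\begin{thebibliography}{99}
\bibitem{SWT} S.~Saeedi Bidokhti, M.~Wigger, and R.~Timo, ``Noisy broadcast networks with receiver caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018. Statement numbers refer to arXiv:1605.02317.
\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, pp.~2856--2867, 2014.
\bibitem{AG} M.~Mohammadi Amiri and D.~G\"und\"uz, ``Cache-aided content delivery over erasure broadcast channels,'' \emph{IEEE Trans. Commun.}, vol.~66, 2018. Statement numbers refer to arXiv:1702.05454.
\bibitem{SWY} S.~Saeedi Bidokhti, M.~Wigger, and A.~Yener, ``Benefits of cache assignment on degraded broadcast channels,'' arXiv:1702.08044.
\bibitem{SV} M.~Salman and M.~K. Varanasi, ``The exact capacity-memory tradeoff for caching with uncoded prefetching in the two-receiver Gaussian broadcast channel,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2019.
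\bibitem{YMA2} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' arXiv:1702.04563.
\bibitem{WTP} K.~Wan, D.~Tuninetti, and P.~Piantanida, ``On the optimality of uncoded cache placement,'' arXiv:1511.02256.
\bibitem{YMA1} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{Tian} C.~Tian, ``Symmetry, outer bounds, and code constructions: A computer-aided investigation on the fundamental limits of caching,'' arXiv:1611.00024.
\bibitem{CX} D.~Cao and Y.~Xu, ``Characterizing linear memory-rate tradeoff of coded caching: The $(N,K)=(3,3)$ case,'' arXiv:2005.05548.
\bibitem{Tuncel} E.~Tuncel, ``Slepian--Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{Lovasz} L.~Lov\'asz, ``Submodular functions and convexity,'' in \emph{Mathematical Programming: The State of the Art}. Springer, 1983.
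\bibitem{Forney} G.~D. Forney, Jr., ``Minimal bases of rational vector spaces, with applications to multivariable linear systems,'' \emph{SIAM J. Control}, vol.~13, 1975.
\bibitem{WSW} C.-Y. Wang, S.~Saeedi Bidokhti, and M.~Wigger, ``Improved converses and gap results for coded caching,'' arXiv:1702.04834.
\bibitem{IZY} A.~M. Ibrahim, A.~A. Zewail, and A.~Yener, ``Benefits of coded placement for networks with heterogeneous cache sizes,'' arXiv:1811.04067.
\end{thebibliography}

\end{document}
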